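\documentclass[a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\setlist[enumerate,1]{label=(\roman*)}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{fact}[definition]{Fact}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newtheorem{claim}{Claim}

\newcommand{\A}{\mathfrak{A}}
\newcommand{\B}{\mathfrak{B}}
\newcommand{\C}{\mathfrak{C}}
\newcommand{\M}{\mathfrak{M}}
\newcommand{\N}{\mathfrak{N}}
\newcommand{\La}{\mathcal{L}}
\newcommand{\PA}{\mathsf{PA}}
\newcommand{\ZFC}{\mathsf{ZFC}}
\newcommand{\PFA}{\mathsf{PFA}}
\newcommand{\rest}{{\upharpoonright}}
\newcommand{\tl}{\mathrel{\triangleleft}}
\DeclareMathOperator{\Def}{Def}
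\DeclareMathOperator{\Diag}{Diag}
\DeclareMathOperator{\Con}{Con}
\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\dom}{dom}

\title{On Kaufmann Models without Diamond}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Peano arithmetic, rather classless models, recursive saturation, direct limits, square principles}
\subjclass[2020]{03C62, 03C50, 03C55, 03E35}

\begin{document}

\begin{abstract}
A $\kappa$-Kaufmann model is a $\kappa$-like recursively saturated model of Peano arithmetic in which every class is definable. For $\kappa=\omega_1$, such models were obtained in $\ZFC$ by combining $\diamondsuit$ with an absoluteness argument, and Hodges asked in 1985 for a proof that does not use $\diamondsuit$ at any stage. We give such a proof. Our construction takes direct limits of models equipped with families of relations, and it works at every regular $\kappa$ for which $\square(\kappa)$ holds. It follows that $\kappa$-Kaufmann models exist for every regular uncountable $\kappa$ that is not weakly compact in $L$, and that their non-existence at $\omega_2$ is equiconsistent with a weakly compact cardinal. Finally, we show that, consistently, there is an $\omega_2$-Aronszajn tree but no $\omega_2$-Kaufmann model.
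\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A countable recursively saturated structure is rich in relations. By a theorem of Barwise and Schlipf \cite{BS} and Ressayre \cite{Res} it is resplendent, so it satisfies every existential second-order sentence that is consistent with its first-order theory. In particular, a countable recursively saturated model of Peano arithmetic $\PA$ has a truth predicate for standard formulas which is a \emph{class}, that is, a relation whose bounded parts are all coded in the model.

In uncountable models this can fail badly. Kaufmann \cite{Kau} used $\diamondsuit$ to build an $\omega_1$-like recursively saturated model of $\PA$ whose only classes are the definable ones. The role of $\diamondsuit$ is to predict each undefinable class, so that it can be destroyed at a countable stage. Shelah \cite{She} then showed that such models exist in $\ZFC$. His proof runs the $\diamondsuit$ construction in a forcing extension and returns to the ground model by means of the completeness theorem for the quantifier ``there exist uncountably many''. Hodges \cite{Hod} posed the problem of proving that such models exist without assuming $\diamondsuit$ at any stage of the argument. It is listed as open in Kossak's survey \cite[Problem~19]{Kos}.

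Shelah's argument is tied to $\omega_1$, and less is known about \emph{$\kappa$-Kaufmann models}, the $\kappa$-like analogues of Kaufmann's model. The main results are due to Schmerl \cite{Sch}. There are no such models if $\cf(\kappa)=\omega$, and there are some if $\kappa$ is singular of uncountable cofinality. For regular uncountable $\kappa$, a $\kappa$-Kaufmann model yields a $\kappa$-Aronszajn tree, and if $V=L$, then one exists exactly when $\kappa$ is not weakly compact. We refer to \cite[Ch.~10]{KS} for background, and to Switzer \cite{Swi} and Garti \cite{Gar} for recent set-theoretic work on these models. Schmerl's results raise two further questions: how strong is the non-existence of $\kappa$-Kaufmann models at a regular $\kappa$, and does an Aronszajn tree suffice to produce one?

In this article we solve Hodges' problem and answer both questions. Our construction can be described in the language of Hyttinen, Puljuj\"arvi and Quadrellaro \cite{HPQ}. They equip a structure with a family of relations and let embeddings act on these relations. Two features of their framework have counterparts here. Such maps may agree on elements without agreeing on relations, and a direct limit retains only the \emph{admissible} relations, those that come from some stage of the system. In our setting, the first phenomenon controls the second. Our models form a single elementary chain, but their truth predicates cohere only along the branches of a tree. This is enough coherence to pass limit stages. On the other hand, a relation loses complexity when it is restricted to a model on another branch, and this forces every class to be definable. No class has to be predicted.

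The article is organized as follows. Section~\ref{sec:prelim} collects the results that we quote. In Section~\ref{sec:layers} we introduce layered models, which carry a decreasing sequence of families of relations whose intersection consists of the definable relations. In Section~\ref{sec:amalg} we prove an amalgamation theorem that lowers the complexity of relations. In Section~\ref{sec:limits} we prove the main result, Theorem~\ref{thm:main}: if $\square(\kappa)$ holds, then every model of $\PA$ of size less than $\kappa$ has a $\kappa$-Kaufmann elementary extension. No guessing principle and no cardinal arithmetic is assumed. Since any ladder system witnesses $\square(\omega_1)$, this solves Hodges' problem. We record this in Section~\ref{sec:app}, where we also deduce that a regular uncountable cardinal without Kaufmann models is weakly compact in $L$. In Section~\ref{sec:add}, which is independent of Sections~\ref{sec:layers}--\ref{sec:app}, we show that the converse of Schmerl's theorem on Aronszajn trees can fail at $\omega_2$ (Theorem~\ref{thm:aronszajn}).

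\section{Preliminaries}\label{sec:prelim}

\subsection{Notational Conventions}

Let $\La=\{0,1,+,\cdot,<\}$. If $\tau$ extends $\La$ by finitely many relation symbols, then $\PA(\tau)$ is $\PA$ with induction for all $\tau$-formulas. Models of $\PA(\tau)$ are denoted by $\A,\B,\dots$, and their $\La$-reducts, as well as their domains, by $A,B,\dots$. When we call $A$ an initial segment of $B$, we include that it is an $\La$-substructure. We write $\preceq$ for the elementary substructure relation.

``Definable'' means definable with parameters, and ``definable over $P$'' means that the parameters can be taken from $P$. The family of relations definable in $\A$ is $\Def(\A)$. We write $\langle x,y\rangle$ for Cantor's pairing bijection. It is strictly increasing in each argument and satisfies $x,y\leq\langle x,y\rangle$. Limit ordinals are nonzero.

\subsection{Models of Arithmetic}

\begin{definition}
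Let $M\models\PA$.
\begin{enumerate}
\item A relation $Y\subseteq M^n$ is a \emph{class} if $Y\cap[0,a]^n$ is coded in $M$ for every $a\in M$. The model $M$ is \emph{rather classless} if all its classes are definable.
\item $M$ is \emph{$\kappa$-like} if $|M|=\kappa$ and $|[0,a]|<\kappa$ for all $a\in M$.
\item $M$ is a \emph{$\kappa$-Kaufmann model} if it is $\kappa$-like, recursively saturated and rather classless.
\end{enumerate}
\end{definition}

By pairing, $M$ is rather classless as soon as its unary classes are definable. An extension $\A\preceq\B$ is \emph{conservative} if $Y\cap A\in\Def(\A)$ for every unary $Y\in\Def(\B)$.

\begin{fact}[MacDowell--Specker, Gaifman, Phillips; see {\cite[Ch.~2]{KS}}]\label{fact:MS}
Every model of $\PA(\tau)$ has a proper conservative elementary end extension of the same cardinality.
\end{fact}

\begin{fact}[\cite{BS,Res}]\label{fact:resp}
Let $M\models\PA$ be countable and recursively saturated. Then $M$ can be expanded to a model of any recursive theory, in a finite signature extending $\La$, that is consistent with the theory of $M$.
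\end{fact}

\subsection{Arithmetized Model Theory}

We use a standard arithmetization of syntax, and identify formulas and finite sets with their codes. The numeral of $a$ is $\underline a$. Let $\A\models\PA(\tau)$, and let $\Delta$ be a finite set of standard $\tau$-formulas. Then
\[
\Diag_\Delta=\{\phi(\underline{\vec a})\mid\phi\in\Delta,\ \A\models\phi(\vec a)\}\cup\{\neg\phi(\underline{\vec a})\mid\phi\in\Delta,\ \A\models\neg\phi(\vec a)\}
\]
is a set of sentences in the sense of $A$, and it has a definition that does not depend on $\A$. We let $\Con_\Delta(u)$ be the $\tau$-formula saying that $u$ is a finite set of $\tau$-sentences and $u\cup\Diag_\Delta$ is consistent.

The first of the following facts is the uniform reflection principle. It is proved by cut elimination and partial truth definitions (see \cite{HP}), and the proof applies to any finite signature with full induction. The second is the arithmetized completeness theorem (see \cite[Ch.~13]{Kaye}), applied in the structure $(A,\phi^\A)_{\phi\in\Delta}$ to the theory $u\cup\Diag_\Delta$.

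\begin{fact}\label{fact:refl}
If $F$ is a standard finite subset of $\PA(\tau)$, then $\PA(\tau)\vdash\Con_\Delta(F)$.
\end{fact}

\begin{fact}\label{fact:ACT}
Suppose that $\A\models\PA(\tau)$, that $\A\models\Con_\Delta(u)$, and that $u$ contains all standard axioms of $\PA(\tau)$. Then there is $\A'\models\PA(\tau)$ such that:
\begin{enumerate}
\item $A$ is an initial segment of $A'$;
\item if $\psi$ is a standard formula, $\vec a\in A$ and $\psi(\underline{\vec a})\in u\cup\Diag_\Delta$, then $\A'\models\psi(\vec a)$;
\item an isomorphic copy of $\A'$, together with the embedding of $A$ into it, is definable in $(A,\phi^\A)_{\phi\in\Delta}$.
\end{enumerate}
\end{fact}

Here $\A$ need not be a $\tau$-substructure of $\A'$. Only the arithmetic and the formulas in $\Delta$ are guaranteed to be preserved.

\subsection{Squares and Trees}

Let $\kappa$ be regular and uncountable. A \emph{$\square(\kappa)$-sequence} assigns a club $C_\beta\subseteq\beta$ to each limit ordinal $\beta<\kappa$, so that:
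\begin{enumerate}
\item $C_\beta\cap\alpha=C_\alpha$ whenever $\alpha<\beta$ is a limit point of $C_\beta$;
\item there is no club $C\subseteq\kappa$ with $C\cap\alpha=C_\alpha$ for all limit points $\alpha<\kappa$ of $C$.
\end{enumerate}
The principle $\square(\kappa)$ asserts that such a sequence exists. It holds trivially for $\kappa=\omega_1$: let each $C_\beta$ be cofinal of order type $\omega$.

\begin{fact}[Jensen, Todor\v{c}evi\'c; see {\cite[1.10]{Tod}}]\label{fact:square}
If $\kappa$ is regular, uncountable and not weakly compact in $L$, then $\square(\kappa)$ holds.
\end{fact}

A \emph{$\kappa$-tree} is a tree of height $\kappa$ whose levels have size less than $\kappa$. It is \emph{Aronszajn} if it has no branch of length $\kappa$, and $\kappa$ has the \emph{tree property} if there is no such tree.

\begin{fact}[Kurepa; see {\cite[Prop.~7.9]{Kan}}]\label{fact:kurepa}
If $\kappa$ is regular and $\mu<\kappa$, then every $\kappa$-tree whose levels all have size less than $\mu$ has a branch of length $\kappa$.
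\end{fact}

\subsection{General Structures and Team Maps}

In the terminology of \cite{HPQ}, a \emph{general structure} is a structure together with a family of relations that contains the singletons and has some simple closure properties. An \emph{elementary team map} sends these relations to relations of another structure, and preserves all first-order statements about them.

We only need the following instance, and our proofs can be read without \cite{HPQ}. If $\A$ expands $A$, then $(A,\Def(\A))$ is a general structure. If $\A\preceq\B$, then sending each relation to the relation with the same definition is an elementary team map $(A,\Def(\A))\to(B,\Def(\B))$. For an elementary chain, the admissible relations of the direct limit are the relations definable in the union of the chain.

\section{Layered Models}\label{sec:layers}

In this section we equip a model of arithmetic with a hierarchy of truth predicates of nonstandard length. Cutting a satisfaction class down to ever smaller nonstandard levels is a familiar device (cf.~\cite{Sch,KS}). We use a version that requires no nonstandard syntax.

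Let $S$ and $X$ be binary relation symbols. Fix a recursive enumeration $\phi_k(X,x)$, $k<\omega$, of the $\La\cup\{X\}$-formulas with no free variable other than $x$. We write $S\rest a$ for $\{(e,x)\in S\mid e<a\}$.

\begin{definition}
A \emph{layering} of $M\models\PA$ consists of a relation $S$ and a nonstandard $d\in M$ such that $(M,S)\models\PA(\La\cup\{S\})$ and, for every $k<\omega$,
\begin{equation}\label{eq:layer}
(M,S)\models\forall a\leq d\ \forall x\ \big(S(\langle a,k\rangle,x)\leftrightarrow\phi_k(S\rest a,x)\big).
\end{equation}
\end{definition}

\begin{lemma}\label{lem:exist}
Every model $M$ of $\PA$ has an elementary extension of the same cardinality that has a layering. If $M$ is countable and recursively saturated, then $M$ itself has a layering.
\end{lemma}
\begin{proof}
The conditions on $S$ and $d$ form a recursive theory. By compactness and Fact~\ref{fact:resp}, it suffices to satisfy each finite part of this theory in $M$. Interpret $d$ as a large standard number. We then need only finitely many of the sections $S(e,\cdot)$, all with $e$ standard. Define the sections up to the last of these by recursion on $e=\langle a,k\rangle$, using the equivalence in \eqref{eq:layer}, and leave the others empty. The recursion is legitimate because $a\leq e$. The resulting $S$ is definable, so induction holds.
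\end{proof}

Fix a model $M_0$ with a layering $(S,d)$, and let $\M_0=(M_0,S)$. Fix also a limit ordinal $\theta$ with $|\theta|\leq|M_0|$ and nonstandard elements $d_i\leq d$, $i<\theta$, such that:
\begin{enumerate}[label=(D\arabic*)]
\item\label{D1} $\langle d_j,k\rangle<d_i$ whenever $i<j<\theta$ and $k<\omega$;
\item\label{D2} every lower bound of $\{d_i\mid i<\theta\}$ in $M_0$ is standard.
\end{enumerate}
To obtain them, proceed by recursion. As long as the elements chosen so far have a nonstandard lower bound $e\leq d$, let the next element be a nonstandard $a$ with $\langle a,a\rangle<e$. The sequence is strictly decreasing, and it can only terminate at a limit stage.

\begin{definition}
A \emph{layered model} is an elementary extension $\A=(A,S^\A)$ of $\M_0$ such that $M_0$ is an initial segment of $A$. For $i<\theta$, its \emph{$i$th layer} is the $\La\cup\{X\}$-structure
\[
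\A|i=(A,S^\A\rest d_i).
\]
\end{definition}

If $i\leq j$, then $\A|j$ is uniformly definable in $\A|i$ from the parameter $d_j\in M_0$. Hence
\[
\Def(\A)\supseteq\Def(\A|i)\supseteq\Def(\A|j),
\]
and $\A|i\preceq\B|i$ implies $\A|j\preceq\B|j$. Likewise, $\A\preceq\B$ implies $\A|i\preceq\B|i$ for all $i$. We use these observations without mention.

\begin{proposition}\label{prop:layers}
Let $\A$ and $\B$ be layered models.
\begin{enumerate}
\item\label{lay:sat} $A$ is recursively saturated.
\item\label{lay:elem} If $\A|i$ is a substructure of $\B|i$, then $\A|j\preceq\B|j$ for all $j>i$.
\item\label{lay:int} If $Y\subseteq A$ belongs to $\Def(\A|i)$ for every $i<\theta$, then $Y\in\Def(A)$.
\end{enumerate}
\end{proposition}
\begin{proof}
(i) Let $\{\psi_n(x,p)\mid n<\omega\}$ be a finitely satisfiable recursive type. There is a recursive function $f$ such that $\phi_{f(n)}(X,\langle x,y\rangle)$ is equivalent to $\psi_n(x,y)$. Represent $f$ in $\PA$. By \eqref{eq:layer}, for every standard $m$,
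\[
\A\models\exists x\,\forall n<m\ S(\langle 0,f(n)\rangle,\langle x,p\rangle).
\]
By overspill this holds for a nonstandard $m$, and a witness realizes the type.

(ii) By pairing, it suffices to check that each $\phi_k$ is preserved. By \eqref{eq:layer} and \ref{D1}, in both models $\phi_k(S\rest d_j,x)$ is equivalent to $(\langle d_j,k\rangle,x)\in S\rest d_i$. The latter is preserved by assumption.

(iii) Consider the set
\[
E=\{e\in A\mid \text{for some $p\in A$, }Y=\{x\in A\mid S^\A(e,\langle x,p\rangle)\}\}.
\]
It is definable in $\A$, because $Y$ is. Given $i<\theta$, the set $Y$ is defined in $\A|(i+1)$ by a formula $\phi_k(X,\langle x,p\rangle)$. So $E$ contains $\langle d_{i+1},k\rangle$, which is less than $d_i$. By induction $E$ has a least element $e$. It lies in $M_0$, and so it is standard by \ref{D2}. Finally, an external induction using \eqref{eq:layer} shows that $S^\A(e,\cdot)\in\Def(A)$ for every standard $e$.
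\end{proof}

\section{Amalgamation with Simple Traces}\label{sec:amalg}

We now prove the result that will handle successor stages. We are given a model $\A$ in a rich signature, and a larger model $\C$ that extends only one of its relations. We want an end extension of $\C$ that is elementary over $\A$ in the rich signature, and whose definable relations leave only $\C$-definable traces on $C$. It will be essential that the definitions of these traces use parameters from a fixed model $B$ just above $A$, however large $C$ may be.

\begin{theorem}\label{thm:amalg}
Let $\sigma=\La\cup\{X\}\subseteq\tau$. Let $\A\models\PA(\tau)$ be nonstandard, let $\B$ be a proper elementary end extension of $\A$, and let $\C$ be an elementary extension of $\B\rest\sigma$. Then there is a $\tau$-structure $\N$ with $|N|=|C|$ such that:
\begin{enumerate}
\item\label{am:elem} $\A\preceq\N$;
\item\label{am:end} $\C$ is a substructure of $\N\rest\sigma$, and $C$ is an initial segment of $N$;
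\item\label{am:trace} for every $\tau$-formula $\phi(\vec x)$ there is a $\sigma$-formula $\delta_\phi(\vec x)$ with parameters from $B$ such that, for all $\vec c\in C$,
\[
\N\models\phi(\vec c)\iff\C\models\delta_\phi(\vec c).
\]
\end{enumerate}
\end{theorem}
\begin{proof}
Write the set of all $\tau$-formulas as the union of finite sets $\Delta_0\subseteq\Delta_1\subseteq\cdots$, where $\Delta_0=\{X(x,y)\}$. We shall apply Fact~\ref{fact:ACT} infinitely many times. We first prepare a sequence of theories, each of which asserts the consistency of the next.

\begin{claim}
There are $u_k\in B$, $k<\omega$, such that:
\begin{enumerate}[label=(U\arabic*)]
\item\label{U1} $u_k$ contains all standard axioms of $\PA(\tau)$;
\item\label{U2} $\B\models\Con_{\Delta_k}(u_k)$;
\item\label{U3} $u_k$ contains the sentence $\Con_{\Delta_{k+1}}(\underline{u_{k+1}})$;
\item\label{U4} for all $\phi\in\Delta_{k+1}$ and $\vec a\in A$, the set $u_k$ contains whichever of $\phi(\underline{\vec a})$ and $\neg\phi(\underline{\vec a})$ is true in $\A$.
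\end{enumerate}
\end{claim}
\noindent\emph{Proof of claim.}
Let $\Delta'_k=\Delta_{k+1}\cup\{\Con_{\Delta_{k+1}}(u)\}$. Let $U_k(e,b)$ be the finite set consisting of the axioms of $\PA(\tau)$ with code less than $e$, together with the members of $\Diag_{\Delta'_k}$ that arise from tuples with all entries at most $b$. This is a $\tau$-definable function of $e$ and $b$. Since $\Delta_k\subseteq\Delta'_k$, Fact~\ref{fact:refl} gives
\[
\A\models\forall b\ \Con_{\Delta_k}(U_k(e,b))
\]
for every standard $e$. By overspill this holds for some nonstandard $e_k\in A$, and by elementarity it then holds for $e_k$ in $\B$.

Choose $b_0\in B\setminus A$. Suppose that $b_k\in B\setminus A$ has been chosen. For every $b\in A$ we have $U_{k+1}(e_{k+1},b)\in A$, and hence $U_{k+1}(e_{k+1},b)\leq b_k$. By overspill in $\B$, this inequality also holds for some $b=b_{k+1}\in B\setminus A$.

Put $u_k=U_k(e_k,b_k)$, computed in $\B$. Then \ref{U1} and \ref{U2} hold by the choice of $e_k$, and \ref{U4} holds because $b_k$ lies above $A$ and $\A\preceq\B$. Finally, \ref{U3} follows from $u_{k+1}\leq b_k$ and \ref{U2} for $k+1$. This proves the claim.

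\begin{claim}
There are $\tau$-structures $\B_k$, $k<\omega$, each having $B$ as an initial segment, and $\sigma$-formulas $\delta_\phi$ with parameters from $B$, with the following property. For every $\tau$-formula $\phi$, for all sufficiently large $k$ and all $\vec b\in B$,
\begin{equation}\label{eq:delta}
\B_k\models\phi(\vec b)\iff\B\models\delta_\phi(\vec b).
\end{equation}
Moreover, $\delta_\phi(\vec b)$ and $\phi(\vec b)$ have the same truth value in $\B$ if $\phi$ is an atomic $\sigma$-formula or if $\vec b\in A$.
\end{claim}
\noindent\emph{Proof of claim.}
We define $\B_k\models\PA(\tau)$ so that $\B_k\models\Con_{\Delta_k}(u_k)$. By \ref{U2} we may take $\B_0=\B$. Given $\B_k$, note that $u_k$ codes the same set of sentences in $B_k$ as in its initial segment $B$. So by \ref{U1} we may apply Fact~\ref{fact:ACT} to $\B_k$, $\Delta_k$ and $u_k$, and we let $\B_{k+1}$ be the result. By \ref{U3}, $\B_{k+1}\models\Con_{\Delta_{k+1}}(u_{k+1})$.

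The formulas in $\Delta_k$ keep their truth values from $\B_k$ to $\B_{k+1}$. As the sets $\Delta_k$ increase, we get
\begin{equation}\label{eq:stable}
\B_k\models\phi(\vec b)\iff\B_l\models\phi(\vec b)\qquad(\phi\in\Delta_k,\ k\leq l,\ \vec b\in B).
\end{equation}
By the choice of $\Delta_0$, a copy of the whole $\tau$-structure $\B_1$ is definable in $\B\rest\sigma$. A copy of $\B_{k+1}$ is definable in $\B_k$. So for every $k\geq1$, a copy of $\B_k$, together with the embedding of $B$ into it, is definable in $\B\rest\sigma$. Given $\phi$, choose $k\geq1$ with $\phi\in\Delta_k$, and let $\delta_\phi$ define $\{\vec b\in B\mid\B_k\models\phi(\vec b)\}$ in $\B\rest\sigma$. Then \eqref{eq:delta} follows from \eqref{eq:stable}.

Atomic $\sigma$-formulas keep their truth values because $B$ is an $\La$-substructure of $B_k$ and $X(x,y)\in\Delta_0$. The assertion about tuples from $A$ follows from \ref{U4}. This proves the claim.

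\medskip
We now apply the same definitions in $\C$. Add a constant for each element of $C$, and let
\[
T=\{\phi(\vec c)\mid\text{$\phi$ is a $\tau$-formula and }\C\models\delta_\phi(\vec c)\}.
\]
Consider finitely many members $\phi_n(\vec c_n)$ of $T$. Since $\B\rest\sigma\preceq\C$, we can replace the constants occurring in them by elements of $B$ so that all the formulas $\delta_{\phi_n}$ remain true. By \eqref{eq:delta}, these elements satisfy all the $\phi_n$ in a single $\B_k$. Thus $T$ is consistent.

It is also complete, because $\delta_{\neg\phi}$ is equivalent to $\neg\delta_\phi$ in $\B$, and hence in $\C$. For the same reason, the second claim shows that $T$ contains the atomic diagram of $\C$. It also shows that $T$ contains the elementary diagram of $\A$.

In particular $T\supseteq\PA(\tau)$, so $T$ has definable Skolem functions. Let $\N$ be the Skolem hull of $C$ in a model of $T$. Everything is now clear except that $C$ is an initial segment of $N$. Let $y\in N$ be bounded by an element of $C$. Since $y$ is definable over $C$, the nonempty set $\{c\in C\mid\N\models y\leq c\}$ is definable in $\C$ by \ref{am:trace}. As $\C\models\PA(\sigma)$, it has a least element $c$. Then $y\leq c$, and either $c=0$ or $c-1<y$. In both cases $y=c$.
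\end{proof}

\section{Direct Limits along a Tree}\label{sec:limits}

Throughout this section, $\kappa$ is regular and uncountable. We first arrange the ordinals below $\kappa$ into a tree. We then build a chain of layered models that is fully elementary along the branches of this tree, and show that its union is rather classless.

\subsection{Frames}

\begin{definition}
A \emph{frame} on $\kappa$ is a strict tree order $\tl$ on $\kappa$, with root $0$, such that:
\begin{enumerate}
\item $\gamma\tl\beta$ implies $\gamma<\beta$;
\item every successor ordinal $\beta$ has a largest $\tl$-predecessor, denoted by $\beta^-$;
\item the $\tl$-predecessors of a limit ordinal $\beta$ are cofinal in $\beta$;
\item no $\tl$-chain is cofinal in $\kappa$.
\end{enumerate}
\end{definition}

The following lemma is a version of the standard trick for making a square sequence cohere at all of its points.

\begin{lemma}\label{lem:frame}
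If $\square(\kappa)$ holds, then there is a frame on $\kappa$.
\end{lemma}
\begin{proof}
Fix a $\square(\kappa)$-sequence. By a \emph{node} we mean an initial segment, proper or not, of some $C_\beta$. By coherence, a nonempty node without a maximum is $C_\alpha$, where $\alpha$ is its supremum. A node with maximum $\alpha$ is either finite, or the union of a finite set and some $C_\eta$ with $\eta\leq\alpha$. Hence there are at most $|\alpha|+\aleph_0$ nodes with maximum $\alpha$.

Let $(\nu_\alpha)_{\alpha<\kappa}$ be the continuous sequence given by $\nu_0=0$ and $\nu_{\alpha+1}=\nu_\alpha+\omega\cdot(\alpha+1)$. Define an injection $\pi$ from the nodes to $\kappa$ as follows. Put $\pi(\emptyset)=0$ and $\pi(C_\alpha)=\nu_\alpha$ for limit $\alpha$, and send the nodes with maximum $\alpha$ to distinct odd ordinals in $(\nu_\alpha,\nu_{\alpha+1})$. If $s$ is a proper initial segment of $t$, then $\pi(s)<\pi(t)$. For $\gamma<\beta$, let $\gamma\tl\beta$ if one of the following holds:
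\begin{itemize}
\item $\gamma=0$;
\item $\gamma=\pi(s)$ and $\beta=\pi(t)$, where $s$ is a proper initial segment of $t$;
\item $\gamma$ and $\beta$ are even ordinals in the same interval $(\nu_\alpha,\nu_{\alpha+1}]$.
\end{itemize}
The ordinals in the last clause are outside the range of $\pi$, so this is a tree order. Conditions (i) and (ii) are immediate. A limit ordinal either lies in some interval $(\nu_\alpha,\nu_{\alpha+1}]$ or equals some $\pi(C_\alpha)$, and (iii) holds in both cases. A cofinal chain would be the image of a chain of nodes. The union of these nodes would be a club $C\subseteq\kappa$ with $C\cap\alpha=C_\alpha$ at all limit points $\alpha<\kappa$, which is impossible.
\end{proof}

\begin{lemma}\label{lem:cones}
Let $\tl$ be a frame on $\kappa$, and let $\omega\leq\theta<\kappa$. Then there are distinct, pairwise $\tl$-incomparable ordinals $\gamma_i$, $i<\theta$, such that each of the sets
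\[
E_i=\{\beta<\kappa\mid\text{$\beta$ is a limit and }\gamma_i\tl\beta\}
\]
is stationary.
\end{lemma}
\begin{proof}
Let $R$ be the set of ordinals that are $\tl$-below stationarily many limit ordinals. This set is downward closed under $\tl$. Given $\xi<\kappa$, send each limit $\beta>\xi$ to its least $\tl$-predecessor greater than $\xi$. By Fodor's lemma this map is constant on a stationary set, so $R$ has an element greater than $\xi$. Thus $|R|=\kappa$. If all levels of $(R,\tl)$ had size less than $|\theta|$, then it would be a $\kappa$-tree, and Fact~\ref{fact:kurepa} would give a cofinal chain. So we can choose all the $\gamma_i$ from one level of $R$.
\end{proof}

\subsection{The Construction}

Let $\M_0$ and $(d_i)_{i<\theta}$ be as in Section~\ref{sec:layers}, with $|M_0|<\kappa$. Then $\theta<\kappa$. Fix a frame on $\kappa$ and ordinals $\gamma_i$ as in Lemma~\ref{lem:cones}. Define $\ell\colon\kappa\to\theta$ by letting $\ell(\beta)=i$ if $\gamma_i\tl\beta$, and $\ell(\beta)=0$ if there is no such $i$.

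In the next proposition, \ref{C4} says that restricting a relation to an earlier model that contains its parameters never increases its complexity. Condition \ref{C5} says that the complexity drops to a prescribed layer when the branch of $\beta$ jumps over that model.

\begin{proposition}\label{prop:chain}
There are layered models $\M_\beta$ and $\M_\beta^+$, $\beta<\kappa$, of size less than $\kappa$, starting with the given $\M_0$, such that the following hold for all $\beta<\kappa$ and $\xi<\beta$.
\begin{enumerate}[label=(C\arabic*)]
\item\label{C1} $\M_\beta^+$ is a proper conservative elementary end extension of $\M_\beta$. If $\beta$ is a limit, then $M_\beta=\bigcup_{\alpha<\beta}M_\alpha$.
\item\label{C2} $M_\xi^+$ is an initial segment of $M_\beta$, and $\M_\xi^+|i\preceq\M_\beta|i$ for all sufficiently large $i<\theta$.
\item\label{C3} If $\xi\tl\beta$, then $\M_\xi\preceq\M_\beta$.
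\item\label{C4} If $j<\theta$ and $Y\subseteq M_\beta$ is definable in $\M_\beta|j$ over $M_\xi$, then $Y\cap M_\xi\in\Def(\M_\xi|j)$.
\item\label{C5} If $\beta$ is a successor, $\beta^-<\xi$, and $Y\subseteq M_\beta$ is definable in $\M_\beta$ over $M_\xi$, then $Y\cap M_\xi\in\Def(\M_\xi|\ell(\beta))$.
\end{enumerate}
\end{proposition}
\begin{proof}
We proceed by recursion on $\beta$. Once $\M_\beta$ is defined, we obtain $\M_\beta^+$ from Fact~\ref{fact:MS}. Note that \ref{C4} holds trivially for $\xi=\beta$ as well.

Suppose that $\beta$ is a limit. By \ref{C3}, the models $\M_\gamma$ with $\gamma\tl\beta$ form an elementary chain. Let $\M_\beta$ be its union. As these $\gamma$ are cofinal in $\beta$, we have $M_\beta=\bigcup_{\alpha<\beta}M_\alpha$, and this has size less than $\kappa$ by regularity. So \ref{C1} and \ref{C3} hold. Given $\xi<\beta$, choose $\gamma\tl\beta$ with $\xi<\gamma$. Since $\M_\gamma\preceq\M_\beta$, conditions \ref{C2} and \ref{C4} for $(\xi,\beta)$ follow from the same conditions for $(\xi,\gamma)$.

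Suppose that $\beta=\alpha+1$, and let $\gamma=\beta^-\leq\alpha$. By \ref{C1} and \ref{C2}, there is $i\geq\ell(\beta)$ such that $\M_\gamma^+|i\preceq\M_\alpha^+|i$. Apply Theorem~\ref{thm:amalg} with $\tau=\La\cup\{S,X\}$ and
\[
\A=(\M_\gamma,S\rest d_i),\qquad\B=(\M_\gamma^+,S\rest d_i),\qquad\C=\M_\alpha^+|i.
\]
Let $\M_\beta$ be the $\La\cup\{S\}$-reduct of the resulting structure $\N$. Then $\M_\gamma\preceq\M_\beta$, and $M_\alpha^+$ is an initial segment of $M_\beta$. So $\M_\beta$ is a layered model and \ref{C3} holds.

Since $\A\preceq\N$, the symbol $X$ is interpreted in $\N$ as $S^\N\rest d_i$. Hence $\M_\alpha^+|i$ is a substructure of $\M_\beta|i$, and Proposition~\ref{prop:layers}\ref{lay:elem} gives
\begin{equation}\label{eq:tail}
\M_\alpha|j\preceq\M_\alpha^+|j\preceq\M_\beta|j\qquad\text{for all }j>i.
\end{equation}
Together with the induction hypothesis, this yields \ref{C2}.

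Next, let $\gamma<\xi\leq\alpha$, and let $Y$ be definable in $\M_\beta$ over $M_\xi$. By Theorem~\ref{thm:amalg}\ref{am:trace}, the set $Y\cap M_\alpha^+$ is definable in $\M_\alpha^+|i$ over $M_\gamma^+\cup M_\xi$. Since $\gamma<\xi$, this parameter set is just $M_\xi$. By elementarity, the same formula defines $Y\cap M_\alpha$ in $\M_\alpha|i$. Now \ref{C4} for $(\xi,\alpha)$ gives
\begin{equation}\label{eq:drop}
Y\cap M_\xi\in\Def(\M_\xi|i).
\end{equation}
As $i\geq\ell(\beta)$, this proves \ref{C5}.

It remains to prove \ref{C4}. Let $\xi\leq\alpha$, and let $Y$ be definable in $\M_\beta|j$ over $M_\xi$. There are three cases.
\begin{enumerate}
\item If $\xi\leq\gamma$, then the same formula defines $Y\cap M_\gamma$ in $\M_\gamma|j$, and we apply \ref{C4} for $(\xi,\gamma)$.
\item If $\xi>\gamma$ and $j>i$, then by \eqref{eq:tail} the same formula defines $Y\cap M_\alpha$ in $\M_\alpha|j$, and we apply \ref{C4} for $(\xi,\alpha)$.
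\item If $\xi>\gamma$ and $j\leq i$, then $Y$ is definable in $\M_\beta$ over $M_\xi$, because $d_j\in M_\xi$. By \eqref{eq:drop}, $Y\cap M_\xi\in\Def(\M_\xi|i)\subseteq\Def(\M_\xi|j)$.\qedhere
\end{enumerate}
\end{proof}

\begin{remark}
In the language of \cite{HPQ}, a limit stage $(M_\beta,\Def(\M_\beta))$ is the direct limit of the general structures on the branch below $\beta$. By \ref{C1}, the subsets of $M_\beta$ that are coded later are all admissible in this limit. Between different branches, \ref{C2} provides elementary team maps only on sufficiently weak layers.
\end{remark}

\subsection{The Classes of the Limit}

\begin{proposition}\label{prop:kaufmann}
The union $M=\bigcup_{\beta<\kappa}M_\beta$ is a $\kappa$-Kaufmann model and an elementary end extension of $M_0$.
\end{proposition}
\begin{proof}
By \ref{C1} and \ref{C2}, the $\La$-structures $M_\beta$ form a continuous chain of proper elementary end extensions, each of size less than $\kappa$. So $M$ is $\kappa$-like. It is recursively saturated because each $M_\beta$ is, by Proposition~\ref{prop:layers}\ref{lay:sat}.

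Let $Y\subseteq M$ be a class. For $\beta<\kappa$, pick $a\in M_\beta^+\setminus M_\beta$. The set $Y\cap[0,a]$ has a code below $2^{a+1}$, and this code lies in $M_\beta^+$. By conservativity,
\[
Y\cap M_\beta\in\Def(\M_\beta).
\]
If $\beta$ is a limit, the parameters of a definition lie in an earlier model. Thus, for each $i<\theta$, Fodor's lemma gives $\xi_i<\kappa$ and a stationary $E_i'\subseteq E_i$ such that $Y\cap M_\beta$ is definable in $\M_\beta$ over $M_{\xi_i}$ for all $\beta\in E_i'$. Let $\xi^*<\kappa$ be greater than all the $\xi_i$ and all the $\gamma_i$.

We claim that $Y\cap M_\xi\in\Def(M_\xi)$ whenever $\xi^*\leq\xi<\kappa$. There is at most one $i$ with $\gamma_i\tl\xi$. Consider any other $i<\theta$, and choose $\beta\in E_i'$ greater than $\xi$. Then $\xi$ is not a $\tl$-predecessor of $\beta$, for otherwise $\gamma_i\tl\beta$ and $\gamma_i<\xi$ would give $\gamma_i\tl\xi$.

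Let $\eta$ be the least $\tl$-predecessor of $\beta$ that is greater than $\xi$. All $\tl$-predecessors of $\eta$ are less than $\xi$. Therefore $\eta$ is a successor ordinal and $\eta^-<\xi<\eta$. Moreover $\gamma_i\tl\eta$, so $\ell(\eta)=i$. Since $\M_\eta\preceq\M_\beta$, the set $Y\cap M_\eta$ is definable in $\M_\eta$ over $M_\xi$. By \ref{C5},
\[
Y\cap M_\xi\in\Def(\M_\xi|i).
\]
This holds for cofinally many $i<\theta$, and hence for all of them. The claim now follows from Proposition~\ref{prop:layers}\ref{lay:int}.

Finally, for each limit $\xi\geq\xi^*$, choose an $\La$-formula and parameters that define $Y\cap M_\xi$ in $M_\xi$. By Fodor's lemma, the parameters lie in one fixed $M_\zeta$ for stationarily many $\xi$. Since $|M_\zeta|<\kappa$, a single formula with a single tuple of parameters works for unboundedly many $\xi$. As $M_\xi\preceq M$ for all $\xi$, this formula defines $Y$ in $M$.
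\end{proof}

\begin{theorem}\label{thm:main}
Let $\kappa$ be regular and uncountable, and suppose that $\square(\kappa)$ holds.
\begin{enumerate}
\item Every model of $\PA$ of size less than $\kappa$ has an elementary extension that is a $\kappa$-Kaufmann model.
\item Every countable recursively saturated model of $\PA$ has an elementary end extension that is a $\kappa$-Kaufmann model.
\end{enumerate}
\end{theorem}
\begin{proof}
By Lemma~\ref{lem:exist}, the given model has an elementary extension $M_0$ of the same size with a layering. In case (ii) we take $M_0$ to be the given model itself. By Lemma~\ref{lem:frame} there is a frame on $\kappa$. Now apply Propositions~\ref{prop:chain} and~\ref{prop:kaufmann}.
\end{proof}

\section{Application -- Hodges' Problem and the Kaufmann Spectrum}\label{sec:app}

For $\kappa=\omega_1$, the hypothesis of Theorem~\ref{thm:main} is witnessed by an arbitrary ladder system. We have therefore constructed, in $\ZFC$, a recursively saturated rather classless model of cardinality $\aleph_1$ for each completion of $\PA$. Apart from the ladder system, the set theory used consists of Fodor's lemma and Fact~\ref{fact:kurepa} for trees with finite levels. Neither $\diamondsuit$, nor forcing, nor absoluteness between models of set theory occurs at any stage. This is the proof that Hodges asked for.

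At larger cardinals, the same construction gives the following.

\begin{corollary}\label{cor:L}
If $\kappa$ is regular, uncountable and not weakly compact in $L$, then every completion of $\PA$ has a $\kappa$-Kaufmann model.
\end{corollary}
\begin{proof}
Combine Fact~\ref{fact:square} with Theorem~\ref{thm:main}.
\end{proof}

Together with Schmerl's results on singular cardinals, this determines the whole spectrum when $L$ has no weakly compact cardinal. In that case, whatever the cardinal arithmetic, a $\kappa$-Kaufmann model exists if and only if $\cf(\kappa)>\omega$.

\begin{corollary}
The following are equiconsistent over $\ZFC$.
\begin{enumerate}
\item There is a weakly compact cardinal.
\item There is no $\omega_2$-Kaufmann model.
\item For some regular uncountable $\kappa$, there is no $\kappa$-Kaufmann model.
\end{enumerate}
\end{corollary}
\begin{proof}
From (i) one can force the tree property at $\omega_2$ \cite{Mit}, and this implies (ii) by \cite{Sch} (see also Lemma~\ref{lem:sat} below). Clearly (ii) implies (iii). By Corollary~\ref{cor:L}, (iii) implies that (i) holds in $L$.
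\end{proof}

\section{Addendum -- Aronszajn Trees Do Not Suffice}\label{sec:add}

The existence of a $\kappa$-Kaufmann model follows from $\square(\kappa)$ and implies the existence of a $\kappa$-Aronszajn tree. In this last section we show that the second implication cannot be reversed. The reason is that truth predicates are unique, so a homogeneous forcing cannot add one.

\subsection{Uniqueness of Satisfaction Classes}

We assume that proper subformulas have smaller codes, and we regard every element of a model as an assignment. Let $M\models\PA$ and $d\in M$. A \emph{$d$-satisfaction class} is a class $R\subseteq M^2$ such that $R(\phi,x)$ holds only for formulas $\phi\leq d$ of $M$, and $R$ obeys Tarski's clause at each such formula. If $d$ is nonstandard, then $R$ is correct for all standard formulas. It is then undefinable, even with parameters, by Tarski's theorem.

The following lemma is essentially known; part (ii) is Schmerl's argument from \cite{Sch}.

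\begin{lemma}\label{lem:sat}
Let $\kappa$ be regular and uncountable, and let $M\models\PA$ be $\kappa$-like.
\begin{enumerate}
\item For each $d\in M$ there is at most one $d$-satisfaction class.
\item If $M$ is recursively saturated and $\kappa$ has the tree property, then there is a $d$-satisfaction class for some nonstandard $d$.
\end{enumerate}
\end{lemma}
\begin{proof}
A projection of a class is a class. Indeed, there are fewer than $\kappa$ tuples below a given $a\in M$, so witnesses for those in the projection can be chosen below a single $b\in M$. It follows that every relation definable from finitely many classes is a class. Since a nonempty unary class has a least element, every expansion of $M$ by finitely many classes satisfies induction. Part (i) now follows by induction on $\phi\leq d$ in the expansion by two given $d$-satisfaction classes.

For (ii), let $(b_\alpha)_{\alpha<\kappa}$ be an increasing cofinal sequence of nonstandard elements. Let $T_\alpha$ consist of the coded relations $s\subseteq[0,b_\alpha]^2$ such that
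\[
s(\phi,x)\iff M\models\phi[x]
\]
for all standard formulas $\phi$ and all $x\leq b_\alpha$. By recursive saturation $T_\alpha\neq\emptyset$. The codes are bounded in $M$, so $|T_\alpha|<\kappa$. Ordered by restriction, the disjoint union of the $T_\alpha$ is a $\kappa$-tree. The union of a cofinal branch is a class $R$ that obeys Tarski's clauses at all standard formulas. By overspill in $(M,R)$, it obeys them up to some nonstandard $d$. Restrict $R$ to the formulas $\phi\leq d$.
\end{proof}

\begin{proposition}\label{prop:homog}
Suppose that some weakly homogeneous forcing forces that $\kappa$ is a regular uncountable cardinal with the tree property. Then there is no $\kappa$-Kaufmann model in the ground model.
\end{proposition}
\begin{proof}
Let $M$ be $\kappa$-like and recursively saturated. It keeps both properties in a generic extension. There, by Lemma~\ref{lem:sat}, it has a unique $d$-satisfaction class $R$ for some nonstandard $d$. Thus $R$ is a subset of $M^2$ that is definable in the extension from the ground model parameters $M$ and $d$. By weak homogeneity, $R$ lies in the ground model. There it is an undefinable class of $M$.
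\end{proof}

\subsection{A Model with an Aronszajn Tree}

We follow Kunen's method \cite{Kun} of adding a homogeneous tree whose destruction restores a compactness property. We use two facts about the Proper Forcing Axiom $\PFA$, which is consistent relative to a supercompact cardinal. It implies the tree property at $\omega_2$ \cite{Bau}. It is also preserved by every forcing that is \emph{$\omega_2$-closed}, in the sense that decreasing sequences of length less than $\omega_2$ have lower bounds \cite{KY}.

\begin{theorem}\label{thm:aronszajn}
Assume $\PFA$. Then there is a forcing extension in which there is an $\omega_2$-Aronszajn tree but no $\omega_2$-Kaufmann model.
\end{theorem}
\begin{proof}
Write $f=^*g$ if $f$ and $g$ have the same domain and differ at finitely many points. Let $\mathbb P$ consist of the sequences $p=(f_\alpha)_{\alpha\leq\delta_p}$, where $\delta_p<\omega_2$, $f_\alpha\colon\alpha\to2$, and $f_\beta\rest\alpha=^*f_\alpha$ for $\alpha<\beta\leq\delta_p$. We order $\mathbb P$ by end extension. Padding with zeros shows that a generic filter $G$ gives such a sequence of length $\omega_2$. In $V[G]$, let
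\[
T=\{t\mid t=^*f_\alpha\text{ for some }\alpha<\omega_2\},
\]
a tree under inclusion. We also regard $T$ as a forcing. It is weakly homogeneous, since flipping the values at a fixed finite set of coordinates is an automorphism of $T$.

Let $D$ be the set of conditions $(p,\check t)\in\mathbb P*\dot T$ such that $\dom(t)=\delta_p$. It is dense. It is also $\omega_2$-closed: a strictly decreasing sequence of limit length less than $\omega_2$ gets a lower bound if we use the union of its second coordinates both as the new top function and as the new second coordinate. So $\mathbb P*\dot T$ preserves $\omega_1$, $\omega_2$ and $\PFA$. Hence, over $V[G]$, the forcing $T$ preserves $\omega_2$ and forces that it has the tree property. By Proposition~\ref{prop:homog}, there is no $\omega_2$-Kaufmann model in $V[G]$.

The levels of $T$ have size at most $\aleph_1$, so it remains to show that $T$ has no cofinal branch in $V[G]$. Suppose that $p_0\in\mathbb P$ forces $\dot g\colon\omega_2\to2$ to be the union of such a branch. Choose a strictly decreasing sequence $(p_n,\check t_n)$, $n<\omega$, in $D$, such that $p_{n+1}$ decides $\dot g(\delta_{p_n})$ and $t_{n+1}(\delta_{p_n})$ is the opposite value. This is possible because, once $p_{n+1}$ is chosen, we may extend $t_n$ by the top function of $p_{n+1}$ and then change one value.

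Let $\delta=\sup_n\delta_{p_n}$, and let $p$ extend all the $p_n$ by the top function $f_\delta=\bigcup_n t_n$. Then $p$ forces that $\dot g\rest\delta$ differs from $f_\delta$ at infinitely many points. So $p$ forces $\dot g\rest\delta\notin\dot T$, a contradiction.
\end{proof}

We do not know whether, for regular $\kappa>\omega_1$, the existence of a $\kappa$-Kaufmann model is equivalent to a familiar combinatorial principle.

\end{document}
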